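# Sharp storage capacities of mixed states on a sparsely encoded associative memory model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the storage capacities of mixed states on the sparsely encoded associative memory model with 0–1 neurons, and prove matching upper and lower bounds. For memory patterns with firing rate $f$, the OR of $s$ patterns has asymptotic capacity $1/(2sf|\ln sf|)$. This holds for any number $s$ with $sf\to0$. The mixed state that fires where at least $k$ of $s$ patterns fire has asymptotic capacity $\frac ks\binom{s-1}{k-1}f^{k-2}/(2|\ln f|)$ for fixed $s$ and $k$. We extend this formula to growing $s$ and to any vanishing error rate, and find the exact asymptotic range of usable threshold values. We also obtain the capacities of asymmetric mixed states, apart from a degenerate case, and of mixed states of ultrametric patterns. Among sparse Boolean combinations of a fixed number of independent patterns, only those that asymptotically coincide with an OR state have a diverging capacity.

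## I. Introduction

This paper treats the stability of mixed states under sparse coding. A network that stores patterns by correlation learning also acquires equilibrium states close to nonlinear combinations of those patterns [1]. Amari used such states to model concept formation [2]. For a single pattern with firing rate $f\to0$, the mean-field calculation of Tsodyks and Feigel'man gives the storage capacity $1/(2f|\ln f|)$ [3].

Kimoto and Okada studied the symmetric mixed states of a fixed number $s$ of sparse patterns [4]. They used the self-consistent signal-to-noise analysis (SCSNA) [5], simulations, and a naive signal-to-noise (S/N) argument. They found that the OR state behaves like a memory pattern of firing rate $sf$, with capacity of order $1/|f\ln f|$, whereas the other capacities tend to zero. For ultrametric patterns, they later found the order $1/|f\ln f|$ for every symmetric mixed state [6].

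These calculations are not proofs. The rigorous work known to us gives lower bounds on the capacity for unbiased or biased patterns [7–9], lower bounds on the retrieval error [10], and error-free stability of patterns with about $\ln N$ active neurons [11,12]. Gayrard proved the stability of a large class of mixed states for unbiased patterns, with $O(N/\ln N)$ patterns stored on $N$ neurons [13]. None of this work locates the capacity of a sparse mixed state when the number of patterns is proportional to $N$. How many patterns can an OR state contain? How fast do the other capacities vanish? Can an asymmetric mixture do as well as the OR state?

We answer these questions by four theorems. Theorem 1 gives the OR capacity uniformly in $s$. For fixed $s$, it proves the value predicted by combining [3] and [4], but it also covers every growing $s=o(1/f)$. Theorem 2 gives the capacity and threshold range of the symmetric mixed states as functions of the permitted error. Theorem 3 treats general Boolean mixtures. Theorem 4 proves the divergence reported in [6] and supplies its constant. The upper bounds exclude all nearby equilibrium states, at every threshold value.

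The use of energy barriers and union bounds is due to Newman [7], and uniform control of small error sets goes back to Komlós and Paturi [8]. Excluding all equilibria near a pattern follows the approach of Loukianova [10]. For Theorem 1 we also adapt the cavity idea [14] to a whole block of neurons, where convexity controls the reaction of the remaining network.

## II. Model

We use the model of [4]. There are $N$ neurons and $p=\lfloor\alpha N\rfloor$ memory patterns. The elements $\eta_i^\mu\in\{0,1\}$ are independent with mean $f$. Put

$$
\xi_i^\mu=\frac{\eta_i^\mu-f}{\sqrt{f(1-f)}},\qquad
J_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu\quad(i\ne j),\qquad J_{ii}=0 .
$$

A state $x\in\{0,1\}^N$ is an equilibrium state if

$$
x_i=\Theta\big((Jx)_i-\theta\big)\quad\text{for all }i,
$$

where $\Theta(u)=1$ for $u\ge0$ and $\Theta(u)=0$ otherwise. The threshold $h$ of [4] equals $-\theta$. The energy is

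$$
H(x)=-\tfrac12x^TJx+\theta\sum_ix_i .
$$

A single-neuron update that changes the state either lowers $H$, or keeps $H$ fixed and raises the activity. Sequential updating therefore ends in an equilibrium state.

The *type* of neuron $i$ is $t_i=(\eta_i^1,\dots,\eta_i^s)$. We write $P(t)$ for its distribution and identify $t$ with a subset of $\{1,\dots,s\}$. A mixed state is $\gamma_i=g(t_i)$, where $g$ is a nonzero Boolean function with $g(\emptyset)=0$. Its firing rate, overlaps, signal and noise variance are

$$
F=\mathbb E\,g(t),\qquad
m_\mu=\frac{\mathbb E[(t_\mu-f)g(t)]}{f(1-f)},\qquad
w(t)=\sum_{\mu\le s}(t_\mu-f)m_\mu,\qquad
\sigma^2=\alpha F .
$$

The symmetric state $\gamma^{(s,k)}$ has $g(t)=\mathbf 1\{|t|\ge k\}$. It is the OR state for $k=1$ and the AND state for $k=s$. All its overlaps equal

$$
m=\binom{s-1}{k-1}f^{k-1}(1-f)^{s-k}.
$$

As in [4], the limit $N\to\infty$ is taken first, with all other parameters fixed. "With high probability" (w.h.p.) refers to this limit. Given a tolerance $\rho$, consider the Hamming ball of radius $\rho N$ around $\gamma$.

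- The state $\gamma$ is **stable** at $\theta$ if, w.h.p., the ball contains an equilibrium state $x^*$ and every path of single flips from $x^*$ out of the ball reaches energy at least $H(x^*)+c_0N$. Here $c_0>0$ is independent of $N$.
- The state $\gamma$ is **lost** if, w.h.p., the ball contains no equilibrium state for any real $\theta$.

The second notion covers thresholds that depend on the patterns, including the activity control used in [4].

We write $\alpha_C\simeq A(f)$ if the following holds for each $\varepsilon>0$ and all sufficiently small $f$. For every $\alpha\le(1-\varepsilon)A(f)$, the state is stable at some threshold. For every $\alpha\ge(1+\varepsilon)A(f)$, it is lost.

Throughout, $L=\ln(1/f)$, $Z$ is a standard normal variable, and $Q(z)=\mathrm{Prob}[Z>z]$.

## III. Results

### A. Storage capacities and threshold values

We begin with the OR state, whose firing rate is $F=1-(1-f)^s$.

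**Theorem 1.** *Let $0<\varepsilon<1$ and $0<\delta\le\varepsilon/80$. There is $F_0(\varepsilon,\delta)>0$ such that the following holds for all $f$ and $s$ with $F\le F_0$, at tolerance $\rho=\delta F$.*

*(a) If $2\alpha F\ln(1/F)\le1-\varepsilon$, the OR state is stable at $\theta=1-\varepsilon/4$.*

*(b) If $2\alpha F\ln(1/F)\ge1+\varepsilon$, the OR state is lost.*

Thus, whenever $sf\to0$ and the relative error $\delta$ tends to zero slowly enough,

$$
\alpha_C\simeq\frac1{2sf\ln(1/(sf))}.\tag{1}
$$

The case $s=1$ is the law of [3]. Since $F\ln(1/F)$ increases for small $F$, the threshold in (a) also stabilizes every smaller union of the $s$ patterns, including the patterns themselves.

Next we treat all symmetric states. Deleting one of the $s$ patterns changes $\gamma^{(s,k)}$ on a fraction $fm$ of the neurons, and we measure the error in this unit. For fixed $s$, it is comparable to $F$.

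**Theorem 2.** *Fix $k$. Let $s=s(f)\ge k$ with $sf$ bounded, and let $\rho=\delta fm$, where $\delta=\delta(f)\to0$ at any rate. Put*

$$
z_0=\sqrt{\ln\frac1{\delta f}},\qquad z_1=\sqrt{\ln\frac s\delta}.
$$

*The capacity of $\gamma^{(s,k)}$ is*

$$
\alpha_C\simeq A:=\frac{m^2}{2F(z_0+z_1)^2}.\tag{2}
$$

*More precisely, write $\alpha=cA$ and $\theta=m(k-1-sf+u)$, and set*

$$
u_-=\frac{\sqrt c\,z_0}{z_0+z_1},\qquad u_+=1-\frac{\sqrt c\,z_1}{z_0+z_1}.
$$

*For each $\varepsilon\in(0,1)$ and all sufficiently small $f$, the following holds for every $c>0$.*

*(a) The state is stable if $u_-+\varepsilon\le u\le u_+-\varepsilon$.*

*(b) W.h.p. the ball contains no equilibrium state with $u\le u_--\varepsilon(1+\sqrt c)$ or $u\ge u_++\varepsilon(1+\sqrt c)$.*

We call the tolerance *slowly vanishing* if $\rho=\delta F$ with $\delta\to0$ and $\ln(1/\delta)=o(L)$. For such a tolerance and fixed $s$, Eq. (2) becomes

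$$
\alpha_C\simeq\frac ks\binom{s-1}{k-1}\frac{f^{k-2}}{2L}.\tag{3}
$$

| Mixed state | Asymptotic capacity |
|---|---|
| OR ($k=1$) | $1/(2sfL)$ |
| At least two of $s$ | $(s-1)/(sL)$ |
| Majority of five | $9f/(5L)$ |
| AND ($k=s$) | $f^{s-2}/(2L)$ |

It was stated in [4] that the S/N ratio vanishes for all $k\ge2$. For $k=2$, however, $m^2/\sigma^2\to2(s-1)/(s\alpha)$ at fixed $\alpha$. This capacity vanishes only logarithmically. It does so because the silent neurons just below threshold outnumber the firing neurons by a factor of order $1/f$.

Theorem 2 also gives the limiting threshold. For fixed $s$ and $\delta=f^{\beta+o(1)}$, the threshold of the OR state at capacity tends to

$$
h_C=-\frac{\sqrt{1+\beta}}{\sqrt{1+\beta}+\sqrt\beta},\tag{4}
$$

independently of $s$. For a slowly vanishing tolerance, the limit is $-1$. The naive value $-1/2$ of [4] is approached only as $\beta\to\infty$.

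We now drop the symmetry. For a fixed $g$, let $k$ be the smallest size of a set with $g(t)=1$, and let $\mathcal E$ be the family of such sets of size $k$. Let $d_\mu$ be the number of members of $\mathcal E$ containing $\mu$, with labels chosen so that $d_1\ge\dots\ge d_s$. Put $d(t)=\sum_{\mu\in t}d_\mu$ and

$$
d_+=\min_{t\in\mathcal E}d(t),\qquad
d_-=\max_{|t|\le k,\ g(t)=0}d(t),\qquad
\Delta=d_+-\sum_{\mu<k}d_\mu .
$$

**Theorem 3.** *Fix $g$ and take a slowly vanishing tolerance. If $d_+>d_-$, then*

$$
\alpha_C\simeq\frac{\Delta^2f^{k-2}}{2|\mathcal E|L}.\tag{5}
$$

*If $d_+<d_-$, then for all sufficiently small $f$ the state is lost at every $\alpha>0$. If $d_+=d_-$, then for each $\varepsilon>0$ and all sufficiently small $f$ it is lost whenever $\alpha\ge(\Delta^2+\varepsilon)f^{k-2}/(2|\mathcal E|L)$.*

For example, $\eta^1\wedge(\eta^2\vee\dots\vee\eta^s)$ has capacity $1/(2(s-1)L)$. In all three cases, the capacity tends to zero when $k\ge2$. When $k=1$, the state differs from an OR state on only a fraction $O(f^2)$ of the neurons. The special role of the OR state therefore persists without symmetry.

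Finally, consider the ultrametric model of [6]. It stores $\lfloor\alpha N\rfloor$ independent groups of $s$ patterns, and $J$ sums over all these patterns. Each group has a parent with firing rate $f$. Given the parent, the elements of the group are independent. They equal 1 with probability $K$ where the parent is 1, and with probability $f(1-K)/(1-f)$ elsewhere.

**Theorem 4.** *Fix $s$, $k$ and $0<K<1$, and take a slowly vanishing tolerance. The state $\gamma^{(s,k)}$ formed from one group has*

$$
\alpha_C\simeq\frac{k^2\bar m^2}{s\,[1+(s-1)K^4]\,\bar F}\cdot\frac1{2fL},\tag{6}
$$

*where*

$$
\begin{aligned}
\bar m&=K\,\mathrm{Prob}[\mathrm{Bin}(s-1,K)\ge k-1]+(1-K)\mathbf 1\{k=1\},\\
\bar F&=\mathrm{Prob}[\mathrm{Bin}(s,K)\ge k]+s(1-K)\mathbf 1\{k=1\}.
\end{aligned}
$$

Theorems 2–4 are proved in the next subsection. Theorem 1 permits errors that may outnumber the active neurons of an entire pattern. It requires a separate argument, given in Appendix B.

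### B. Evaluation of mixed states by an S/N analysis with controlled error

The naive S/N analysis evaluates the fields at $\gamma$ and ignores the feedback from erroneous neurons. The first lemma describes those fields, and the second bounds the feedback. Both are proved in Appendix A.

**Lemma 1.** *The empirical distribution of $(t_i,(J\gamma)_i)$ converges weakly, in probability, to the law of $(t,w(t)+\sigma Z)$, with $Z$ independent of $t$. Moreover, $\mathbb E(J\gamma)_i^2$ is bounded in $N$.*

**Lemma 2.** *Let $f\le1/e$ and $0<\rho<1$. Put $n=\lfloor\rho N\rfloor$ and*

$$
R=\rho\ln\frac{2e}\rho,\qquad \omega=16\sqrt{\alpha R}+\frac{24R}{fL}.
$$

*W.h.p., $|a^TJb|\le\omega n$ for all $a,b\in\{-1,0,1\}^N$ having at most $n$ nonzero entries each.*

Define the margins of a neuron and of a type by

$$
\kappa_i=(2\gamma_i-1)\big((J\gamma)_i-\theta\big),\qquad
\kappa(t)=(2g(t)-1)\big(w(t)-\theta\big),
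$$

and put

$$
G(\theta,y)=\mathbb E\big(y-\kappa(t)-\sigma Z\big)_+,\qquad
D(\theta)=\sum_tP(t)\,Q\Big(\frac{\kappa(t)+\omega}\sigma\Big).
$$

**Proposition 1.** *Under the hypotheses of Lemma 2:*

*(a) If $G(\theta,y)<\rho y/2$ for some $y\ge\omega$, then $\gamma$ is stable at $\theta$.*

*(b) W.h.p. the ball contains no equilibrium state for any $\theta$ with $D(\theta)\ge3\rho$.*

*Proof.* (a) Let $x=\gamma+b$ be at distance $n$ from $\gamma$. By the two lemmas, uniformly in $x$,

$$
\begin{aligned}
H(x)-H(\gamma)&=\sum_{i:\,b_i\ne0}\kappa_i-\tfrac12b^TJb\\
&\ge ny-\sum_i(y-\kappa_i)_+-\tfrac12\omega n
\;\ge\; N\big(\tfrac12\rho y-G-o(1)\big).
\end{aligned}
$$

Sequential updating from $\gamma$ cannot reach this sphere. It ends inside, at an equilibrium state of energy at most $H(\gamma)$.

(b) Let $x=\gamma+b$ be an equilibrium state in the ball. Fewer than $n$ neurons have $|(Jb)_i|>\omega$. Otherwise the signs of $n$ of these fields would form a vector $a$ contradicting Lemma 2. Every other neuron with $\kappa_i<-\omega$ must have $x_i\ne\gamma_i$. Hence at most $2n$ neurons have $\kappa_i<-\omega$.

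By Lemma 1, the fraction of such neurons tends to $D(\theta)$. The convergence is uniform in $\theta$, because the limiting distribution functions are continuous. This excludes $D(\theta)\ge3\rho$. ∎

Since $\mathbb E(Z-z)_+\le e^{-z^2/2}$ for $z\ge0$, a type with $\kappa(t)\ge y$ contributes to $G$ at most

$$
\sigma P(t)\exp\Big(-\frac{(\kappa(t)-y)^2}{2\sigma^2}\Big).\tag{7}
$$

In the rest of this subsection, $O$, $o$ and $\asymp$ refer to $f\to0$.

**Proof of Theorem 2.** Let $P_v=\mathrm{Prob}[|t|=v]$. Then

$$
P_k=\frac skfm,\qquad P_{k-1}=\frac{s(1-f)}{s-k+1}\,m .
$$

Also $P_{v-1}/P_v\le k/f$ for $v\le k$, and $F\asymp P_k$ because $sf$ is bounded. Consequently

$$
F\asymp P_k\asymp\rho e^{z_1^2},\qquad
P_{k-1}\asymp\rho e^{z_0^2},\qquad
P_{k-1-j}=O\big(\rho e^{(j+1)z_0^2}\big).\tag{8}
$$

We have $\sigma=m\sqrt c/(\sqrt2(z_0+z_1))$. Since $m$ is at least a constant times $f^{k-1}$, we have $R=O(\delta fmz_0^2)$. Using $fm\le F$ gives

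$$
\alpha R=O(\delta\sigma^2z_0^2)=O(\delta cm^2),\qquad
\frac R{fL}=O\big(m\delta(1+\ln(1/\delta))\big).
$$

Thus $\omega=o\big((1+\sqrt c)m\big)$, uniformly in $c$.

In (a), necessarily $c\le1$, so we may take $y=\varepsilon m/2\ge\omega$. Firing types have $\kappa\ge m(1-u)$, and hence

$$
(\kappa-y)/\sigma\ge\sqrt2\,(1+\varepsilon/2)z_1 .
$$

Types of size $k-1-j$ have $\kappa=m(u+j)$, and hence

$$
(\kappa-y)/\sigma\ge\sqrt2\,(j+1)(1+\varepsilon/2)z_0 .
$$

Equations (7) and (8) give $G=O\big(\sigma\rho(e^{-\varepsilon z_0^2}+e^{-\varepsilon z_1^2})\big)=o(\rho y)$. Proposition 1(a) applies.

In the two cases of (b), we have respectively

$$
D\ge P_{k-1}\,Q\big(\sqrt2(1-\varepsilon/2)z_0\big),\qquad
D\ge P_k\,Q\big(\sqrt2(1-\varepsilon/2)z_1\big).
$$

Both $z_0$ and $z_1$ diverge, so Eq. (8) gives $D/\rho\to\infty$. Proposition 1(b) applies.

Finally, $u_+-u_-=1-\sqrt c$. If $c$ is bounded away from 1 and $\varepsilon$ is small enough, then (a) admits some $u$ when $c<1$, and (b) excludes every $u$ when $c>1$. This proves Eq. (2). ∎

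Theorems 3 and 4 follow from one common estimate.

**Proposition 2.** *Fix $s$ and $g$, and take a slowly vanishing tolerance. Suppose that, for integers $e(t)$ and $q\ge1$,*

$$
P(t)\asymp f^{e(t)},\qquad F\asymp f^q,\qquad w(t)=f^{q-1}(v(t)+o(1)).
$$

*Put*

$$
v_+=\min_{g(t)=1,\ e(t)=q}v(t),\qquad
\tau=\min_{e(t)<q}\frac{(v_+-v(t))_+}{\sqrt{q-e(t)}},\qquad
\hat\sigma=\frac{\sigma\sqrt{2L}}{f^{q-1}}.
$$

*For each $\varepsilon>0$ and all sufficiently small $f$:*

*(i) The state is lost if $\hat\sigma\ge\tau+\varepsilon$.*

*(ii) It is stable at some threshold if $\hat\sigma\le\tau-\varepsilon$ and $v(t)<v_+$ for all $t$ with $g(t)=0$ and $e(t)\le q$.*

*(iii) It is lost for every $\alpha>0$ if $v(t)>v_+$ for some such $t$.*

*Proof.* Here $R=O(\delta f^qL)$, so $\omega=o(1+\hat\sigma)f^{q-1}$. Every type with $e(t)<q$ has $g(t)=0$. Let $t_+$ attain $v_+$. If $\theta\ge w(t_+)+\omega$, then $D\ge P(t_+)/2\gg\rho$. In (i) and (iii), we may therefore assume $\theta<w(t_+)+\omega$.

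(i) For a type $t$ attaining $\tau$,

$$
\frac{\kappa(t)+\omega}\sigma\le\Big(\frac\tau{\tau+\varepsilon}+o(1)\Big)\sqrt{2L(q-e(t))}.
$$

Hence $D\ge f^{q-c_1}\gg\rho$ for some constant $c_1>0$.

(ii) Take $\theta=(v_+-2\varepsilon')f^{q-1}$ and $y=\varepsilon'f^{q-1}$, with $\varepsilon'>0$ small and fixed. If $e(t)=q$, then $\kappa(t)-y\ge y/2$. If $e(t)<q$, then

$$
\kappa(t)-y\ge(\tau-\varepsilon/2)\sqrt{q-e(t)}\,f^{q-1}.
$$

By Eq. (7), these types contribute $O(f^{q+c_1}y)$ to $G$, for some $c_1>0$. The remaining types have probability $O(f^{q+1})$ and contribute $O(f^{q+1}y)$. As $\rho=f^{q+o(1)}$, we obtain $G=o(\rho y)$.

(iii) By (i), we may assume $\hat\sigma\le\tau+1$, so that $\omega=o(f^{q-1})$. The given type then has $\kappa(t)+\omega<0$. Hence $D\ge P(t)/2\gg\rho$.

Each conclusion now follows from Proposition 1. ∎

**Proof of Theorem 3.** We have $e(t)=|t|$, $F=(|\mathcal E|+o(1))f^k$ and $m_\mu=d_\mu f^{k-1}+O(f^k)$. Thus $q=k$ and $v(t)=d(t)$. If $d_+<d_-$, use Proposition 2(iii).

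Otherwise $0\le\Delta\le d_k$. For $0\le j<k$,

$$
d_+-\sum_{\mu\le j}d_\mu=\Delta+\sum_{j<\mu<k}d_\mu\ge(k-j)\Delta,
$$

with equality at $j=k-1$. Hence $\tau=\Delta$. Parts (i) and (ii), with $\sigma^2=\alpha F$, give the remaining claims. ∎

**Proof of Theorem 4.** The correlation matrix $C$ of a group has off-diagonal entries $((K-f)/(1-f))^2$. As noted in Appendix A, Lemma 1 holds with

$$
\sigma^2=\alpha F\operatorname{tr}C^2=\alpha Fs\,[1+(s-1)K^4+o(1)].
$$

Taking one pattern from each group at a time writes $J$ as a sum of $s$ matrices of the independent model. Lemma 2 therefore holds with $s\omega$ in place of $\omega$, and both propositions remain valid.

Here $e(\emptyset)=0$ and $e(t)=1$ for $t\ne\emptyset$. Conditioning on the parent gives $F/f\to\bar F$ and $m_\mu\to\bar m$, as in [6]. Thus $q=1$, $v(t)=|t|\bar m$ and $\tau=k\bar m$. Proposition 2 gives Eq. (6). ∎

## IV. Summary and Discussion

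We have located the loading rate at which a sparse mixed state disappears. Below it, a nearby equilibrium state is protected by an energy barrier proportional to $N$. Above it, no threshold produces a nearby equilibrium state. The OR law (1) holds for all $s=o(1/f)$, and Eqs. (2)–(6) give the corresponding results for the other mixed states.

The sharpness concerns vanishing relative error. We have not excluded equilibrium states with a substantial error above $\alpha_C$. In the degenerate case $d_+=d_-$ of Theorem 3, we have proved only an upper bound.

Different optimal thresholds do not always prevent coexistence, contrary to an inference in [4]. Fix $s\ge k\ge4$ and take $(\alpha,\theta)$ in the range of Theorem 2(a). Then $\alpha=O(f^2/L)$ and $0<\theta=O(f^3)$. A single memory pattern has $\kappa(t)\ge f$ and $\sigma^2=O(f^3)$ at these parameters. With $\rho=f^3$ and $y=f/2$, we get $\omega=O(f^2)$ and $G\le e^{-c_1/f}$. By Proposition 1, the memory pattern is stable at the same threshold. What distinguishes the OR state is that it coexists with the memories at a diverging loading rate.

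Finally, Kimoto and Okada proposed that the early response of face-selective neurons reflects a transient OR state [4]. For fixed $s\ge2$, our results identify the range $1/s<2\alpha fL<1$, in which the memories are stable but the OR state has no nearby equilibrium. In this range an OR state cannot be the end point of sequential retrieval. Whether retrieval actually passes through it is a dynamical question that we have not addressed.

## Appendix A: Proofs of the lemmas

Write $J=J^0+W$, where $J^0$ contains the first $s$ patterns. We condition on these patterns, along a sequence for which the type frequencies converge to $P(t)$, except in the proof of Lemma 2. In both appendices, $o(1)$ refers to $N\to\infty$.

**Proof of Lemma 1.** The law of large numbers gives $(J^0\gamma)_i=w(t_i)+o(1)$, uniformly in $i$. For two neurons $i\ne j$, put $X_\mu=\sum_{l\ne i,j}\xi_l^\mu\gamma_l$. Up to terms of variance $O(1/N)$, their noise fields are

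$$
\frac1N\sum_{\mu>s}\xi_i^\mu X_\mu,\qquad \frac1N\sum_{\mu>s}\xi_j^\mu X_\mu .
$$

These sums are independent given $X$. In probability, $N^{-2}\sum_\mu X_\mu^2\to\alpha F$ and $\max_\mu|X_\mu|/N\to0$. By the Lindeberg theorem, the sums converge to independent $N(0,\sigma^2)$ variables.

Neurons of the same type are exchangeable. Empirical averages of bounded continuous functions therefore have the asserted limiting mean and vanishing variance. The moment bound follows from $\mathbb E(W\gamma)_i^2\le\alpha$.

For ultrametric patterns, the groups are the independent summands. The conditional variance becomes $N^{-2}\sum_{\rm groups}X^TCX\to\alpha F\operatorname{tr}C^2$, and the moment bound becomes $\alpha\operatorname{tr}C^2$. ∎

**Proof of Lemma 2.** The Kearns–Saul inequality [15] states that

$$
\mathbb Ee^{u(\eta-f)}\le\exp\frac{(1-2f)u^2}{4\ln((1-f)/f)}\qquad(u\in\mathbb R).
$$

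For $f\le1/e$, we have $-(1-f)\ln(1-f)\le f\le fL$. Hence $(1-2f)L\le(1-f)\ln((1-f)/f)$, and

$$
\mathbb Ee^{u\xi}\le e^{\nu u^2/2},\qquad \nu=\frac1{2fL}\ge1 .
$$

First suppose that $a$ and $b$ have disjoint supports. Then

$$
a^TJb=\frac nN\sum_\mu X_\mu Y_\mu,\qquad
X_\mu=\frac{a\cdot\xi^\mu}{\sqrt n},\quad Y_\mu=\frac{b\cdot\xi^\mu}{\sqrt n},
$$

with $X_\mu$ and $Y_\mu$ independent. For fixed $0<\lambda\le1/(4\nu)$,

$$
\mathbb Ee^{2\lambda XY}\le\mathbb Ee^{2\lambda^2\nu X^2}\le(1-4\lambda^2\nu^2)^{-1/2}<2 .
$$

Thus $e^{\lambda XY}$ is uniformly integrable over $N$, $a$ and $b$. Every sequence of pairs $(a,b)$ has a subsequence along which $X$ and $Y$ converge to independent centered normal variables of variance at most one. Therefore

$$
\limsup_{N\to\infty}\max_{a,b}\mathbb Ee^{\lambda XY}\le(1-\lambda^2)^{-1/2}<e^{\lambda^2}.
$$

For large $N$, Markov's inequality now gives

$$
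\mathrm{Prob}\big[a^TJb>n(\alpha\lambda+3R/\lambda)\big]\le e^{-3RN}.
$$

There are at most $e^{2RN}$ pairs, and this family is closed under $a\mapsto-a$. Choosing $\lambda=\min\{\sqrt{R/\alpha},1/(4\nu)\}$ shows that, w.h.p., $|a^TJb|\le\omega n/4$ for all pairs with disjoint supports.

For general $a,b$, let $I$ be a uniformly random subset of the neurons. Since $J_{ii}=0$, we have $a^TJb=4\,\mathbb E_I[a_I^TJb_{I^c}]$, where subscripts denote restriction. This gives the claim. ∎

## Appendix B: Proof of Theorem 1

Identify a state with its set $X$ of firing neurons, and let $S$ be the OR state. Put

$$
\ell=\ln(1/F),\qquad c=2\sigma^2\ell,\qquad \Lambda=2(\sigma+\sqrt F).
$$

Write $W(X,Y)=\sum_{i\in X,j\in Y}W_{ij}$, and similarly for $J^0$. Let $\xi(X)$ be the vector with components $\xi^\mu(X)=\sum_{i\in X}\xi_i^\mu$ for $\mu>s$. "Small $F$" always means $F\le F_0(\varepsilon,\delta)$. For small $F$, we have $f\le F\le sf\le F(1+F)$.

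We use three published results.

1. A $p\times n$ matrix of i.i.d. bounded, centered, unit-variance entries, with $p/N\to\alpha$ and $n/N\to\beta$, has operator norm at most $(\sqrt\alpha+\sqrt\beta+o(1))\sqrt N$ w.h.p. [16].
2. A convex $b$-Lipschitz function $\Phi$ of independent $[0,1]$-valued variables satisfies $\operatorname{Var}\Phi\le b^2$ and $\mathrm{Prob}[\Phi>\mathbb E\Phi+u]\le e^{-u^2/(2b^2)}$ [17, Theorems 3.17 and 6.10].
3. The number of marked objects in a uniform sample without replacement, from a population containing $r$ marked objects, is distributed as a sum of $r$ independent Bernoulli variables, possibly with different means [18].

By Hoeffding's inequality, $N^{-1}\sum_{\mu>s}(\xi_i^\mu)^2=\alpha+o(1)$ uniformly in $i$. Apply result 1 first to the neurons in $S$ and then to all neurons. W.h.p.,

$$
W(T,T)\le\Lambda|T|\quad(T\subset S),\qquad
\|\xi(X)\|\le\Lambda N\quad(|X|\le2FN).\tag{B1}
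$$

For $\mu\le s$, put $m_\mu(X)=\sum_{i\in X}(\eta_i^\mu-f)/(Nf(1-f))$. Uniformly over states,

$$
|m_\mu(X)|\le1+o(1),\qquad
(J^0x)_i=\sum_{\mu\le s}(\eta_i^\mu-f)m_\mu(X)+o(1).\tag{B2}
$$

### 1. Energy gained by neurons outside the OR state

**Lemma 3.** *Let $0<\delta\le1/4$ and $\rho=\delta F$, with $F$ small. Fix $\alpha>0$ and $0<\lambda\le2(1-\delta)\ell$. W.h.p., for all $T\subset S$ and all $A\subset S^c$ with $|A|\le\rho N$,*

$$
W(A,T)+\tfrac12W(A,A)\le(1+\delta)\rho N\Big(\frac\ell\lambda+\frac{\lambda\sigma^2}2\Big).
$$

*Proof.* One pattern contributes to the left side the amount

$$
V=ab+\frac{a^2}2-\frac1{2N}\sum_{i\in A}(\xi_i^\mu)^2,\qquad
a=\frac{\xi^\mu(A)}{\sqrt N},\quad b=\frac{\xi^\mu(T)}{\sqrt N}.
$$

Let $I$ indicate that this pattern has at most $(1+\delta/8)fN$ ones in total and at most $2fFN$ ones in $S$. W.h.p., $I=1$ for every $\mu>s$.

A binomial count of mean at most $M$ deviates from its mean by at least $u$ with probability at most $2e^{-M\varphi(u/M)}$, where $\varphi(x)=(1+x)\ln(1+x)-x$. Since $\varphi(x)/x^2$ decreases, the exponent is at least $u^2M\varphi(u_0/M)/u_0^2$ for $u\le u_0$.

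For the count in $A$, take $M=\rho fN$ and $u_0=(1+\delta/8)fN$, and use $\varphi(x)\ge x(\ln x-1)$. For the count in $T$, take $M=u_0=2fFN$. Deviations above $u_0$ cannot occur when $I=1$. For small $F$, it follows that

$$
\mathrm{Prob}[\Xi\ge u,\ I=1]\le4e^{-u},\qquad
\Xi=\max\Big\{(1-\delta/4)\ell a^2,\ \frac{b^2}{7F}\Big\}.
$$

From $ab\le\delta a^2/8+2b^2/\delta$, we obtain

$$
\lambda V\le(1-3\delta/4)\ell a^2+\frac{4\ell}\delta b^2
\le\Big(1-\frac\delta2+\frac{28F\ell}\delta\Big)\Xi\le(1-\delta/4)\,\Xi .
$$

Thus $Ie^{\lambda V}$ is uniformly integrable over $N$, $A$ and $T$.

Along any subsequence with $|A|/N\to\rho'\le\rho$ and $|T|/N\to F'\le F$, the central limit theorem now gives

$$
\mathbb E\,Ie^{\lambda V}\to e^{-\lambda\rho'/2}\,(1-\lambda\rho'-\lambda^2\rho'F')^{-1/2}.
$$

Use $-\frac12\ln(1-x)\le x/2+x^2/3$ for small $x\ge0$, and note that $\lambda F\le2F\ell$ is small. The logarithm of the limit is at most

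$$
\frac{\lambda^2\rho F}2+\frac{\lambda^2\rho^2(1+\lambda F)^2}3<\frac{(1+\delta)\lambda^2\rho F}2 .
$$

Hence $\ln\mathbb E\,Ie^{\lambda V}\le(1+\delta)\lambda^2\rho F/2$ for large $N$, uniformly in $A$ and $T$.

By Markov's inequality, the probability that a given pair violates the lemma while all $I=1$ is at most $e^{-(1+\delta)\rho\ell N}$. For small $F$, the number of pairs is at most $2^{|S|}(e/\rho)^{\rho N}\le e^{(1+\delta/2)\rho\ell N}$. A union bound finishes the proof. ∎

### 2. Stability below the capacity

Let $c\le1-\varepsilon$ and $\theta=1-\varepsilon/4$. We prove stability at tolerance $3\delta F$. Replacing $\delta$ by $\delta/3$ then gives (a).

Divide $S$ into the $2^s-1$ blocks of neurons of equal type. Each has size proportional to $N$. Let $\Omega$ consist of the states satisfying

$$
|X\setminus S|\le\lfloor\delta FN\rfloor,\qquad
|B\setminus X|\le\lfloor\delta|B|\rfloor\quad\text{for every block }B .
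$$

This set lies in the ball of radius $3\delta FN$. We show that equality in any constraint forces $H(X)\ge\min_\Omega H+c_0N$.

This suffices. Choose a minimizer of $H$ on $\Omega$ with the largest activity. All its single flips remain in $\Omega$, so it is an equilibrium state. Every path leaving $\Omega$ passes through a state with equality in some constraint.

Each of the first $s$ patterns is a union of blocks. Hence $m_\mu(X)\ge1-\delta-2F-o(1)$ throughout $\Omega$. For small $F$, Eq. (B2) gives

$$
(J^0x)_i\ge1-2\delta\quad(i\in S),\qquad (J^0x)_i\le0\quad(i\notin S).\tag{B3}
$$

**The outer constraint.** Let $T=X\cap S$ and $A=X\setminus S$, with $|A|=\lfloor\delta FN\rfloor$. Add the neurons of $A$ to $T$ one at a time. By Eq. (B3), this gains no energy from $J^0$. Lemma 3 with $\lambda=2(1-\delta)\ell$ gives

$$
H(X)-H(T)\ge\delta FN\Big(\theta-\frac{1+c}2-2\delta-o(1)\Big)\ge\frac{\varepsilon\delta FN}8 .
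$$

Since $T\in\Omega$, this is the required gap.

**A block constraint.** Fix a block $B$ and write $X=Y\cup X'$, with $Y\subset B$ and $X'\cap B=\emptyset$. The family of admissible $X'$ does not depend on $Y$. Define

$$
\Phi(z)=\max_{X'}\Big[\tfrac12J^0(B\cup X',B\cup X')-\theta|B\cup X'|+\tfrac12W(X',X')+\frac{z\cdot\xi(X')}N\Big].
$$

Suppose $|B\setminus Y|=\lfloor\delta|B|\rfloor$. By Eq. (B3), each neuron added from $B\setminus Y$ lowers the signal and threshold part of the energy by at least $1-2\delta-\theta\ge\varepsilon/8$. Therefore

$$
\begin{aligned}
\min_{X'}H(Y\cup X')-\min_{X'}H(B\cup X')\ge{}&\frac\varepsilon8|B\setminus Y|-\Phi(\xi(Y))+\Phi(\xi(B))\\
&-\tfrac12W(Y,Y)+\tfrac12W(B,B).
\end{aligned}\tag{B4}
$$

We claim that, w.h.p., all $Y\subset B$ of this size satisfy

$$
\Phi(\xi(Y))\le\Phi(\xi(B))+3\Lambda|B| .\tag{B5}
$$

Condition on all pattern entries outside $B$. This fixes the convex function $\Phi$, which is $\Lambda$-Lipschitz w.h.p. by Eq. (B1). Let $r_\mu$ be the number of ones of pattern $\mu>s$ in $B$. W.h.p., all $r_\mu\le2f(1-f)|B|$.

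Given $r=(r_\mu)$, the counts of ones in $Y$ are independent hypergeometric variables. By result 3, $\Phi(\xi(Y))$ is then distributed as a convex function of independent Bernoulli variables, with Lipschitz constant at most $\Lambda\sqrt{2|B|}$. Its conditional mean $M(r)$ is the same for every $Y$ of the given size. Result 2 gives

$$
\mathrm{Prob}\big[\Phi(\xi(Y))>M(r)+2\Lambda|B|\ \big|\ r\big]\le e^{-|B|}.
$$

There are at most $2^{|B|}$ sets $Y$, so w.h.p. none exceeds this bound.

Now remove the conditioning on $r$. The vector $\xi(B\setminus Y)$ is centered and independent of $\xi(Y)$. Jensen's inequality yields

$$
\mathbb EM(r)=\mathbb E\Phi(\xi(Y))\le\mathbb E\Phi(\xi(B)).
$$

Apply result 2 to the original pattern bits. Both $\Phi(\xi(B))$ and $\Phi(\xi(Y))$ have variance at most $\Lambda^2|B|/(f(1-f))=O(N)$, and so does the conditional mean $M(r)$. By Chebyshev's inequality, $M(r)\le\Phi(\xi(B))+o(N)$ w.h.p. This proves Eq. (B5).

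Finally, $W(Y,Y)\le\Lambda|B|$ by Eq. (B1), while $W(B,B)$ has mean zero and variance $O(N)$. The right side of Eq. (B4) is therefore at least

$$
\big(\varepsilon\delta/8-4\Lambda-o(1)\big)|B| .
$$

Since $\sigma^2\le1/(2\ell)$, we have $\Lambda\to0$ as $F\to0$, uniformly in $s$. The coefficient is thus positive for small $F$. The number of blocks does not depend on $N$, so w.h.p. the gap holds for all of them. This proves (a).

### 3. Absence of equilibrium states above the capacity

Let $c\ge1+\varepsilon$. For small $F$, we have $\sqrt F\le\sigma$ and $\Lambda\le4\sigma=\sqrt{8c/\ell}$. We first bound the threshold of any nearby equilibrium state, and then show that some silent neuron exceeds this bound.

Let $X$ be an equilibrium state within distance $\delta FN$ of $S$. Put $T=X\cap S$ and $A=X\setminus S$. Summing the equilibrium inequalities over $X$ gives

$$
\theta|X|\le J^0(X,X)+W(T,T)+2W(A,T)+W(A,A).
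$$

By Eq. (B2), $J^0(X,X)\le Nf(1-f)\sum_{\mu\le s}m_\mu(X)^2\le(sf+o(1))N$. Apply Eq. (B1), and Lemma 3 with $\lambda=\sqrt\ell/\sigma\le\sqrt2\,\ell$. For small $F$,

$$
\theta\le\frac{1+F+\Lambda+3\delta\sqrt c+o(1)}{1-\delta}
\le1+7\delta\sqrt c\le(1-\varepsilon/5)\sqrt c=:\theta_0 .\tag{B6}
$$

The last step uses $(1+\varepsilon)^{-1/2}\le1-0.29\varepsilon$ and $\delta\le\varepsilon/80$.

For small $F$, the ball contains at most $e^{F\ell N}$ states. Choose $M=M(\delta)$ such that $\mathbb E[Z^2\mathbf 1\{|Z|\le M\}]>1-\delta/2$. For a fixed $X$ in the ball, put $Y_\mu=\xi^\mu(X)/\sqrt{|X|}$. Call $X$ *regular* if

$$
\|\xi(X)\|\le\Lambda N,\qquad
\sum_{\mu>s}Y_\mu^2\,\mathbf 1\{|Y_\mu|\le M\}\ge(1-\delta)\alpha N .
$$

By the central limit theorem and Hoeffding's inequality, the second condition fails with probability at most $e^{-\delta^2\alpha N/(3M^4)}$ for large $N$. Since $\alpha\ge1/(2F\ell)$, a union bound and Eq. (B1) show that, w.h.p., every state in the ball is regular.

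Fix $X$ and condition on the pattern entries in $X$, assuming regularity. The fields $(Wx)_i$ for $i\notin X\cup S$ are then independent. Split each field into two independent parts, according to whether $|Y_\mu|\le M$.

- The first part has summands of size $O(N^{-1/2})$ and variance at least $(1-\delta)^2\sigma^2-o(1)$. By the Berry–Esseen theorem, it exceeds $u\ge0$ with probability at least $Q\big(u/((1-\delta)\sigma)\big)-o(1)$, uniformly over regular $X$.
- The second part is centered with variance at most $\Lambda^2$. It is at least $-2\Lambda$ with probability at least $3/4$.

By Eq. (B2), the signal is at least $-2F$. Also $2\Lambda+2F\le10\sigma$. Hence, for small $F$,

$$
\mathrm{Prob}\big[(Jx)_i\ge\theta_0\big]
\ge\frac34\,Q\Big(\frac{(1-\varepsilon/5)\sqrt{2\ell}+10}{1-\delta}\Big)-o(1)
\ge F^{1-\varepsilon/5}.
$$

At least $N/2$ neurons lie outside $X\cup S$. The probability that some regular state in the ball has all these fields below $\theta_0$ is therefore at most

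$$
\exp\Big(F\ell N-\tfrac12F^{1-\varepsilon/5}N\Big),
$$

which tends to zero for small $F$. Thus, w.h.p., every state in the ball has a silent neuron with field at least $\theta_0$. By Eq. (B6), none is an equilibrium state at any threshold. This proves (b). ∎
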